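\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Multi-phase autoresonance in the Korteweg-de Vries system:\\
from the threshold to finite amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Autoresonant waves with any number $N$ of phases are studied in the periodic
Korteweg-de Vries equation driven by $N$ weak, chirped frequency waves. The
theory uses exact action-angle variables and retains all undriven modes. It is
proved that, for slow chirps, each mode is captured or passes through
resonance as a single oscillator does, regardless of the other drives. For a
family of chirps that includes almost every two-phase drive, the phase locking
is proved to persist up to a finite amplitude independent of the driving
strength. Thus, an arbitrarily weak drive can create a finite amplitude
$N$-phase wave from rest. The leading coupling between the modes is also found
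in closed form. It gives an asymptotic formula for the shift of a threshold by
previously excited modes.
\end{abstract}

\maketitle

\section{Introduction}

A large amplitude nonlinear wave is hard to prepare directly, because its
profile must match a special solution of the governing equation. Autoresonance
avoids this difficulty \cite{Wiki}. A weak drive is swept through a linear
resonance, the wave locks to it in phase, and the amplitude grows so as to
keep the two frequencies equal. Multiphase waves of the Korteweg-de Vries
(KdV) \cite{FS03}, nonlinear Schr\"odinger \cite{FS05}, and ion acoustic
\cite{Munirov} equations have been formed this way in simulations. For the KdV
equation, Friedland and Shagalov \cite{FS25} showed by Whitham averaging that
the weakly nonlinear two-phase problem splits into two oscillators, each with
its own threshold. Their simulations indicated the same for four phases. That
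theory covers the initial stage of the excitation and omits the undriven
degrees of freedom.

The mathematical theory of autoresonance deals mostly with one or a few
oscillators \cite{Kal01,Kal03,Sultanov}. For perturbed KdV equations there is
an averaging theorem on times of the order of the inverse perturbation
\cite{Huang13}, and there are results on long-time stability of the actions
\cite{Huang26}. Growth to a finite amplitude under a drive of strength
$\epsilon$ takes the longer time $\epsilon^{-4/3}$. On the way, the wave
crosses infinitely many resonances with the undriven modes. To our knowledge,
this growth has not been proved for the KdV equation even with one phase.

In this work, we prove the independence of the thresholds for any number of
phases in the full equation, and follow the locked wave to a finite amplitude.
We also calculate the first correction to the separated dynamics. Section II
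states the main result, and Sec. III treats the quasilinear stage. In Sec. IV,
we construct an adiabatic invariant for the locked modes. Section V bounds the
effect of the secondary resonances and completes the proof. The mode coupling
and the threshold shift are derived in Sec. VI, and Sec. VII contains the
conclusions.

\section{Multi-phase waves and phase-locking conditions}

Let $\eta$ be $2\pi$-periodic with zero space average, $\langle\eta\rangle=0$,
and let it obey
\begin{equation}
\eta_t+6\eta\eta_x+\eta_{xxx}=-\sum_{k\in S}\epsilon_k\sin(kx+\vartheta_k),
\qquad \vartheta_k=k^3t-\tfrac12\alpha_kt^2+\gamma_k .
\label{kdv}
\end{equation}
Here $S$ is a set of $N$ positive integers. Any commensurate wave numbers can
be scaled to this form, and $\gamma_k=-\pi/2$ gives the drive of
Ref.~\cite{FS25}. We write
\begin{equation}
\alpha_k=\alpha a_k,\qquad \epsilon_k=\mu_k(2k/3)^{1/2}\alpha_k^{3/4},\qquad
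\delta=\alpha^{1/4},\qquad \tau=\delta^2t,
\end{equation}
and take $\alpha$ small at fixed $a_k,\mu_k>0$. A prime on a function denotes
$d/d\tau$. The initial condition is $\eta=0$ at a fixed $\tau=\tau_0$.

The undriven equation has the Hamiltonian $H=\langle\eta_x^2/2-\eta^3\rangle$.
Let $\eta_n$ be the Fourier coefficients of $\eta$, and let
$\|z\|^2=\sum_{n\ge1}n^7|z_n|^2$. We use four known facts, restated in our
normalization.
\begin{enumerate}
\item[(i)] There is an analytic canonical diffeomorphism
$\eta\mapsto z=(z_n)_{n\ge1}$ of the zero-mean Sobolev space $H^3$ onto the
space $\|z\|<\infty$, and similarly for $L^2$. It maps $0$ to $0$, its linear
part is $z_n=\eta_n/\sqrt n$, and Hamilton's equations become
$\dot z_n=i\,\partial H/\partial\bar z_n$ \cite{KP}.
\item[(ii)] In terms of the actions $I_n=|z_n|^2$, one has
$H=\sum n^3I_n+H^*(I)$. The function $H^*$ is analytic near $0$ in complex
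$\ell^2$, and $H^*=-3\sum I_n^2+O(|I|^3)$ \cite{KP,KMMT}.
\item[(iii)] The generator of translations is $\langle\eta^2\rangle/2=\sum nI_n$
\cite{KP}. A shift of $x$ by $x_0$ therefore multiplies $z_n$ by $e^{inx_0}$.
\item[(iv)] The reflection $x\to-x$ maps $z_n$ to $\bar z_n$ \cite{KM}.
\end{enumerate}
A state with $N$ nonzero actions is an $N$-phase ($N$-gap) wave.

We shall compare Eq.~\eqref{kdv} with $N$ independent oscillators,
\begin{equation}
\psi_k'=i\left[(a_k\tau-|\psi_k|^2)\psi_k+f_k\right],\qquad
f_k=\mu_ka_k^{3/4},\qquad \psi_k(\tau_0)=0 .
\label{osc}
\end{equation}
This equation has a two-parameter family of bounded solutions and one of
growing solutions \cite{Kal03}. We call $\psi_k$ \emph{passing} if it stays
bounded as $\tau\to\infty$, and \emph{captured} if
\begin{equation}
|\psi_k|^2=a_k\tau+O(\tau^{1/8}),\qquad \arg\psi_k=O(\tau^{-1/8}).
\label{capt}
\end{equation}
Numerically, for a start far from resonance, the transition between the two
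occurs at $\mu_k\approx0.41$ \cite{Wiki}. The corresponding driving amplitude
is \cite{FS25}
\begin{equation}
\epsilon_k^{(0)}=0.41\,(2k/3)^{1/2}\alpha_k^{3/4}.
\label{th0}
\end{equation}

Suppose that $\psi_k$ is captured for $k\in L\subseteq S$ and passing for the
other $k\in S$. We define a final time $t_*$ in three cases.
\begin{enumerate}
\item[(a)] For arbitrary chirp rates and phases, $t_*=\alpha^{-3/4}$.
\item[(b)] For rationally independent $a_k$ and arbitrary phases,
$t_*=\alpha^{\sigma-1}$ with any fixed $\sigma>0$.
\item[(c)] Let $a_k=Ak+Bk^3$ and $\gamma_k=\tilde Ak+\tilde Bk^3$ with real
constants, and let
\begin{equation}
A+B(n_1^2-n_1n_2+n_2^2)\ne0
\label{cond}
\end{equation}
for all integers with $|n_1|,|n_2|\notin L$ and $n_1+n_2\ne0$. Then
$t_*=c_0/\alpha$, where $c_0>0$ is sufficiently small but \emph{independent of
$\alpha$}.
\end{enumerate}
Let $I^*(t)$ be the small solution of $\partial H/\partial I_k=k^3-\alpha_kt$,
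$k\in L$, with all other actions zero. Then
$I_k^*=\alpha_kt/6+O(\alpha^2t^2)$. Let $\Phi_k=\vartheta_k-\arg z_k$ be the
phase mismatches.

\medskip\noindent\textbf{Main result.} \emph{In each case there are constants
$C$ and $T$ such that, for all sufficiently small $\alpha$ and
$T\alpha^{-1/2}\le t\le t_*$, the solution of Eq.~\eqref{kdv} satisfies}
\begin{equation}
|\Phi_k|\le C\tau^{-1/8},\quad |I_k-I_k^*|\le C\alpha^{1/2}\tau^{1/8}
\quad(k\in L),\qquad \sum_{n\notin L}n^7I_n\le C\alpha^{1/2}.
\label{main}
\end{equation}

Exactly the modes in $L$ are therefore locked, and the threshold of each mode
is that of its own oscillator. By (i), $\eta$ stays within $C\alpha^{1/16}$ in
$H^3$ of the multiphase wave with $z_k=\sqrt{I_k^*}\,e^{i\vartheta_k}$. In
case (c) the final actions do not depend on $\alpha$, although the drive is
$O(\alpha^{3/4})$.

For any $N$, case (c) includes drives of equal acceleration,
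$\alpha_k\propto k$, with $\gamma_k=0$. We show at the end of Sec. V that all
the oscillators are captured for suitable $\mu_k$ and $\tau_0$. The formation
of a finite amplitude $N$-phase wave by an arbitrarily weak drive thus follows
without numerical input.

For $N\le2$, all chirp rates and phases have the form required in (c), and
Eq.~\eqref{cond} excludes only countably many chirp ratios. The ratios used in
the two-phase examples of Ref.~\cite{FS25} are admissible. The first has
$k=2,3$ after scaling and $-A/B=34$, which is not a value of
$n_1^2-n_1n_2+n_2^2$. The second has $k=1,2$ and $-A/B=7$. Every
representation of $7$ involves $\pm1$ or $\pm2$, so Eq.~\eqref{cond} holds
when both modes are captured.

\section{Quasilinear stage and separation of the modes}

The drive adds $\sum(\epsilon_k/k)\,\mathrm{Re}(\eta_ke^{-i\vartheta_k})$ to
$H$. With $z_n=\delta u_n/\sqrt6$, Eq.~\eqref{kdv} is equivalent to
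\begin{equation}
u_n'=in^3\delta^{-2}u_n-i\,\frac{\partial(h+V)}{\partial\bar u_n},
\label{u}
\end{equation}
where
\begin{equation}
h=-6\delta^{-4}H^*=\tfrac12\sum|u_n|^4+O(\delta^2\|u\|^6),\qquad
V=-2\sum_{k\in S}f_k\,\mathrm{Re}(U_ke^{-i\vartheta_k}),
\end{equation}
and $U_k=\delta^{-1}\sqrt{6/k}\,\eta_k=u_k+O(\delta\|u\|^2)$. The vector field
of $V$ is the image of the forcing under the differential of the map (i). It
is thus a bounded analytic function of $\delta u$ on a fixed ball, in the norm
$\|\cdot\|$. The field of $h$ is analytic by (ii). Hence the solution exists
as long as $\delta u$ stays in that ball.

Remove the fast rotation by passing to $u_ne^{-in^3t}$. On bounded sets the
resulting field is uniformly Lipschitz and differs by $O(\delta)$ from that of
uncoupled cubic oscillators. On any fixed interval $[\tau_0,T]$, Gronwall's
inequality gives, in the norm $\|\cdot\|$,
\begin{equation}
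u_k=\psi_ke^{i\vartheta_k}+O(\delta)\quad(k\in S),\qquad
u_n=O(\delta)\quad(n\notin S).
\label{stage1}
\end{equation}
This short-time separation follows directly from the known diagonal form of
$H^*$ \cite{BK,KP}. The difficulty lies in continuing it to
$\tau\sim\delta^{-2}$.

We shall need a selection rule. Put $u_{-n}=\bar u_n$. By (iii), every
monomial $e^{\mp i\vartheta_k}u_{j_1}\cdots u_{j_r}$ of $V$ has
$j_0+\dots+j_r=0$, where $j_0=\mp k$. Its fast frequency is the integer
$l=\sum j_i^3$, and
\begin{equation}
l=3j_0j_1j_2\quad(r=2),\qquad l=3(j_0+j_1)(j_0+j_2)(j_0+j_3)\quad(r=3).
\end{equation}
For $r\le3$, the only monomials with $l=0$ are therefore
\begin{equation}
e^{-i\vartheta_k}u_k,\qquad e^{-i\vartheta_k}u_k|u_n|^2,
\label{paired}
\end{equation}
and their conjugates.

\section{Reduction to a slow dynamical problem at finite amplitude}

In this section and the next, $T\le\tau\le\delta^2t_*$. For small $\alpha$
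this implies $\delta^2\tau\le c_0$ in all three cases. We take $T$ large,
$c_0$ small, and then $\delta$ small. The constants in the estimates do not
depend on these three numbers.

For $k\in L$ we write $u_k=\sqrt{J_k}\,e^{i(\vartheta_k-\Phi_k)}$. For
$n\notin L$ we put $w_n=u_n$, $w_{-n}=\bar w_n$, and $Q_n=|w_n|^2$. With
$K=h-\tau\sum_La_kJ_k+V$, Eq.~\eqref{u} becomes
\begin{equation}
\Phi'=\partial_JK,\qquad J'=-\partial_\Phi K,\qquad
w_n'=in^3\delta^{-2}w_n-i\,\partial K/\partial\bar w_n .
\label{ham}
\end{equation}
The functions $h(J,Q)$ and $V$ are analytic in the complex domain
\begin{equation}
|J_k-a_k\tau|<a_k\tau/2,\quad|\Phi_k|<1,\quad|\mathrm{Im}\,\vartheta_k|<2,
\quad\|w\|^2<\tau,\quad\textstyle\sum|Q_n|<\tau .
\label{dom}
\end{equation}
There $V=O(\sqrt\tau)$ and $\|\partial V/\partial\bar w\|=O(1)$. All
coefficient functions built below are analytic in $\tau$, $J$, and $Q$ on the
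scale $\tau$. By Cauchy's inequality, each derivative in these variables gains
a factor $1/\tau$. This applies to remainders as well, and we use it without
further mention.

Expand $V$ in powers of $w$ and in harmonics $m\in\mathbb Z^S$ of the driving
phases. The terms of degree $d\le2$ are
\begin{equation}
v_{m\mathbf n}(J,\Phi)\,e^{im\cdot\vartheta}w_{n_1}\cdots w_{n_d},\qquad
m\cdot\mathbf k+\sum n_i=0,\qquad l=m\cdot\mathbf k^3+\sum n_i^3,
\label{term}
\end{equation}
where $m\cdot\mathbf k=\sum m_kk$ and $m\cdot\mathbf k^3=\sum m_kk^3$.
Uniformly in $\mathbf n=(n_1,\dots,n_d)$,
\begin{equation}
|v_{m\mathbf n}|\le Ce^{-|m|}\tau^{(1-d)/2}.
\label{vb}
\end{equation}
Indeed, Cauchy's inequality for $V$ and $\partial V/\partial\bar w$ gives a
factor $e^{-2|m|}$, and the weights in the norm cost at most
$(1+|m\cdot\mathbf k|)^{7/2}$.

In cases (a) and (b), before making this expansion, we cut the Taylor series
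of $V$ in $u$ at degree $D$. The tail is $O(\sqrt\tau(\delta\sqrt\tau)^D)$.
This is $O(1/\tau)$ if $D=3$ in (a), and if $\sigma(D+3)\ge3/2$ in (b). Only
finitely many $m$ then remain.

We call a term \eqref{term} resonant if $m=0$ in cases (a) and (b), and if
$m\cdot\mathbf k=m\cdot\mathbf k^3=0$ in case (c). Such a term has
$m\cdot\vartheta=0$ and contains $w$ only through $Q$. Thus
\begin{equation}
V=\bar V(J,\Phi,Q)+V_0+V_1+V_2+V_r ,
\end{equation}
where $\bar V$ is the resonant part and $V_d$ collects the nonresonant terms
of degree $d$. The remainder $V_r$ consists of the tail and the terms of
degree $d\ge3$. For bounded $\|w\|$ the latter and their $w$-field are
$O(\delta^2)$, so
\begin{equation}
|\partial_\Phi V_r|+\tau|\partial_JV_r|=O(\tau^{-1}),\qquad
\|\partial V_r/\partial\bar w\|=O(\delta^2+\tau^{-3/2}).
\label{Vr}
\end{equation}

The assumptions on the chirps imply that, for some $c_1>0$,
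\begin{equation}
l\ne0\ \text{ or }\ |m\cdot a|\ge c_1\quad\text{in }V_0,V_1,V_2;\qquad
|m\cdot\vartheta'|\ge c_1\tau\quad\text{in }V_0 .
\label{NR}
\end{equation}
To see the first statement, consider a nonresonant term with $l=0$. In case
(a), Eq.~\eqref{paired} shows that $m$ is plus or minus a unit vector. In case
(b), $m$ belongs to a finite set of nonzero vectors. In case (c),
$m\cdot\mathbf k\ne0$ and
\[
m\cdot a=-(n_1+n_2)\left[A+B(n_1^2-n_1n_2+n_2^2)\right],
\]
with $n_2=0$ if $d=1$. The bracket is a nonzero element of the discrete set
$A+B\mathbb Z$. For the second statement, note that
$m\cdot\vartheta'=l\delta^{-2}-(m\cdot a)\tau$ in $V_0$. In (a) and (b) there
are finitely many such expressions and $\delta^{-2}\ge\tau/c_0$. In (c) the
expression equals $l(\delta^{-2}-B\tau)$ with $l\ne0$. This is the purpose of
the special chirps: the locked modes never cross a resonance among themselves.

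Next, consider the slow Hamiltonian $\bar K=h-\tau\sum_La_kJ_k+\bar V$. In the
domain \eqref{dom},
\begin{equation}
\bar K=\sum_L\left(\tfrac12J_k^2-a_k\tau J_k-2f_k\sqrt{J_k}\cos\Phi_k\right)
+\tfrac12\sum Q_n^2+K_1(J,Q)+K_2(J,\Phi,Q),
\label{Kbar}
\end{equation}
with $K_1=O(\delta^2\tau^3)$ and $K_2=O(\delta\tau)$. By (iv), $V$ is
invariant under $(\Phi,\vartheta,w)\to(-\Phi,-\vartheta,\bar w)$, so $\bar K$
is even in $\Phi$. The implicit function theorem gives a critical point at
$\Phi=0$ and
\begin{equation}
J=\hat J(\tau,Q)=a\tau+O(\delta^2\tau^2+\tau^{-1/2}).
\end{equation}
For bounded $\|w\|$ we also have $\hat J=6\delta^{-2}I^*+O(1)$. At this point
the matrices
\[
M=\partial_J^2\bar K=1+O(c_0+\tau^{-3/2}),\qquad
W=\partial_\Phi^2\bar K=\mathrm{diag}(2f_k\sqrt{a_k\tau})+O(\delta\tau+\tau^{-1})
\]
are positive definite. We introduce the energy of the phase oscillations and
its leading part,
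\begin{equation}
E(p,\Phi;\tau,Q)=\bar K(\hat J+p,\Phi,Q)-\bar K(\hat J,0,Q),\qquad
E_0=E_p+E_\Phi ,
\end{equation}
where $E_p=|p|^2/2$ and $E_\Phi=\sum_Lf_k\sqrt{a_k\tau}\,\Phi_k^2$. The large
oscillating force $-\partial_\Phi V_0$ is removed by setting
\begin{equation}
p=J-\hat J-\Pi,\qquad
\Pi=-\sum_{m\ \mathrm{in}\ V_0}
\frac{\partial_\Phi v_m(J,\Phi)\,e^{im\cdot\vartheta}}{i\,m\cdot\vartheta'}
=O(\tau^{-1/2}).
\end{equation}

We argue by continuity. By Eq.~\eqref{capt}, for the uncoupled oscillators
both $\tau^{-1/4}E_0(J-a\tau,\Phi)$ and $\|w\|$ are eventually below some
constant $\Lambda$. By Eq.~\eqref{stage1}, for the true solution
$\tau^{-1/4}E_0(p,\Phi)$ and $\|w\|$ are at most $\Lambda+1$ at $\tau=T$.
Assume that on an interval $[T,\tau_1]$
\begin{equation}
\tau^{-1/4}E_0\le\Lambda+3,\qquad \|w^*\|\le\Lambda+3,\qquad
w_n^*=\sup_{[T,\tau_1]}|w_n| .
\label{boot}
\end{equation}
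We will show that $\Lambda+3$ can be replaced by $\Lambda+2$.

Under this assumption, $p=O(\tau^{1/8})$, $\Phi=O(\tau^{-1/8})$,
$J'=O(\sqrt\tau)$, and $\sum|Q_n'|=O(1)$. Differentiation gives
$\Pi'=-\partial_\Phi V_0+(\partial_\Phi\Pi)\,\partial_pE+O(\tau^{-1})$.
Equations \eqref{ham} therefore become
\begin{equation}
\Phi'=\partial_pE+X+O(\tau^{-5/4}),\qquad
p'=-\partial_\Phi E-\partial_\tau\hat J+Y+O(\tau^{-1}),
\label{pphi}
\end{equation}
where
\begin{align}
X&=M\Pi+\partial_J(V_0+V_1)=O(\tau^{-1/2}),\\
Y&=-\partial_\Phi(V_1+V_2)-(\partial_\Phi\Pi)\,\partial_pE
-2\sum_n\frac{\partial\hat J}{\partial Q_n}\,
\mathrm{Im}\!\left[\bar w_n\frac{\partial(V_1+V_2)}{\partial\bar w_n}\right]=O(1).
\end{align}
Both $X$ and $Y$ contain only nonresonant monomials. Within the stated errors,
their coefficients may be evaluated at $J=\hat J+p$.

Our adiabatic invariant is a corrected energy, similar to the Lyapunov
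functions used for single oscillators \cite{Sultanov}:
\begin{equation}
G=\tau^{-1/4}\left[E+\Phi\cdot\partial_\tau\hat J+\frac{p\cdot\Phi}{8\tau}\right].
\label{G}
\end{equation}
Let $\rho=\tau^{-1/8}+\delta\sqrt\tau$. Equation \eqref{Kbar} gives
$E=E_0+O(\rho\tau^{1/4})$, also for complex $p$ and $\Phi$ of the same size.
Hence $G=\tau^{-1/4}E_0+O(\rho)$ and
\[
\partial_pG=O(\tau^{-1/8}),\qquad\partial_\Phi G=O(\tau^{1/8}),\qquad
\partial_QG=O(\rho/\tau).
\]
In $G'$, the two terms $\pm\partial_\tau\hat J\cdot\partial_pE$ cancel. The
prefactor, $\partial_\tau E$, and $(p\cdot\Phi)'$ contribute at leading order
\begin{equation}
\tau^{-5/4}\left[-\tfrac14(E_p+E_\Phi)+\tfrac12E_\Phi+\tfrac14(E_p-E_\Phi)\right]=0 .
\label{cancel}
\end{equation}
We are left with
\begin{equation}
G'=\partial_\Phi G\cdot X+\partial_pG\cdot Y+O(\rho/\tau),\qquad
\int_T^{\tau_1}\frac{\rho\,d\tau}{\tau}\le8T^{-1/8}+2\sqrt{c_0}.
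\label{Gp}
\end{equation}
The first two terms are only $O(\tau^{-1/8})$, so their oscillation must be
used.

\section{Passage through secondary resonances}

First, we identify the frequencies in these terms. Put
$\xi=\tau^{-1/8}(M^{1/2}p,\,W^{1/2}\Phi)=O(1)$. Since $E$ is even in $\Phi$,
Eqs.~\eqref{pphi} give $p'=-W\Phi+O(\tau^{1/8})$ and
$\Phi'=Mp+O(\tau^{-1/2})$. Therefore
\begin{equation}
\xi'=\mathcal A\xi+O(1),\qquad
\mathcal A=\begin{pmatrix}0&-M^{1/2}W^{1/2}\\ W^{1/2}M^{1/2}&0\end{pmatrix}.
\label{xi}
\end{equation}
This matrix is antisymmetric, with $\mathcal A=O(\tau^{1/4})$ and
$\mathcal A'=O(\tau^{-3/4})$.

For $n\notin L$, let $\Omega_n=\partial_{Q_n}\bar K$ and
$\beta_n=M^{-1}\partial_J\partial_{Q_n}\bar K$, both taken at $(\hat J,0,Q)$.
Uniformly in $n$,
\begin{equation}
|\Omega_n|\le C(1+c_0\tau),\qquad|\Omega_n'|+|\beta_n|\le C,\qquad
\partial_{Q_n}\bar K(J,\Phi,Q)=\Omega_n+(\beta_n\cdot\Phi)'+O(\tau^{-1/2}).
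\label{Om}
\end{equation}
We write $w_n=y_n\exp(i\Theta_n-i\beta_n\cdot\Phi)$, where
$\Theta_n'=n^3\delta^{-2}-\partial_{Q_n}\bar K+(\beta_n\cdot\Phi)'$. Then
$|y_n|=|w_n|$ and
\begin{equation}
y_n'=-i\,e^{-i\Theta_n+i\beta_n\cdot\Phi}\,
\frac{\partial(V_1+V_2+V_r)}{\partial\bar w_n}.
\label{y}
\end{equation}
For negative $n$ we set $y_n=\bar y_{-n}$ and extend $\Theta_n$, $\Omega_n$,
and $\beta_n$ as odd functions. Define
$b_n=b_{-n}=w_n^*+\sup|\partial(V_1+V_2)/\partial\bar w_n|$. Each harmonic $m$
couples $n$ only to $n-m\cdot\mathbf k$, so Eq.~\eqref{vb} implies
$\|b\|\le C$.

Consider one monomial in the oscillating part of Eq.~\eqref{Gp} or
\eqref{y}. Its coefficient is analytic and $O(e^{-|m|})$ for $|\xi|$ less than
a fixed multiple of $\tau^{1/8}$. We replace it by its Taylor polynomial of
degree eight in $\xi$. The total error is $O(\tau^{-9/8})$, which is
integrable. What remains is a sum of components of tensors
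\begin{equation}
F=g(\tau,Q)\,\xi^{\otimes r}\,\Big(\prod y_{n_i}\Big)\,e^{i\chi},\qquad
\chi=m\cdot\vartheta+\sum_{i=1}^d\Theta_{n_i},\qquad r\le8 .
\end{equation}
Here $(m,\mathbf n)$ labels the parent nonresonant term \eqref{term}. The
product has $d$ factors in Eq.~\eqref{Gp} and $d-1$ factors in Eq.~\eqref{y}.
We always have $|g|+\tau|g'|\le Ce^{-|m|}$. If $F$ contains any factor $\xi$
or $y$, then also $|g|\le Ce^{-|m|}\tau^{-1/8}$. For $r\ge1$ this is Cauchy's
inequality. For $r=0$ it follows from the size of the terms in Eq.~\eqref{Gp},
and from Eq.~\eqref{vb} with $d=2$.

Equations \eqref{xi}--\eqref{y} now give
\begin{equation}
F'=\mathcal DF+Z+Z_r,\qquad \mathcal D=i\nu+\mathcal A_r,\qquad
\nu=l\delta^{-2}-(m\cdot a)\tau-\sum\Omega_{n_i}.
\label{F}
\end{equation}
Here $\mathcal A_r$ is the sum of $\mathcal A$ acting on each tensor factor,
and $Z_r$ comes from $V_r$ in Eq.~\eqref{y}. With
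$F_0=e^{-|m|}\prod b_{n_i}$, taken over the same factors as in $F$,
\begin{equation}
|F|\le CF_0,\qquad|Z|\le CF_0\tau^{-1/8},\qquad|\mathcal D'|\le C(1+|m|).
\end{equation}

We integrate by parts with a regularized inverse of $\mathcal D$. This is a
matrix form of van der Corput's estimate, related to the adiabatic theorem
without a gap \cite{AE}. The eigenvalues of the anti-Hermitian matrix
$\mathcal D$ are $i\nu_j$ with $\nu_j$ real. Put
\[
\mathcal R=\tfrac12\left[(\mathcal D+1)^{-1}+(\mathcal D-1)^{-1}\right],\qquad
q=\max_j(1+\nu_j^2)^{-1/2}\le1 .
\]
Then $|\mathcal R|\le q$, $|\mathcal R'|\le q^2|\mathcal D'|$, and
$\mathcal R\mathcal D=1+(\mathcal D^2-1)^{-1}$. From Eq.~\eqref{F},
\[
F=(\mathcal RF)'-(\mathcal D^2-1)^{-1}F-\mathcal R'F-\mathcal R(Z+Z_r).
\]
Hence, on any subinterval of $[T,\tau_1]$,
\begin{equation}
\left|\int F\,d\tau\right|\le
CF_0\left[\sup q+(1+|m|)\int q^2d\tau+\int q\,\tau^{-1/8}d\tau\right]
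+\int|Z_r|\,d\tau .
\label{parts}
\end{equation}

There are two possibilities. If $|m\cdot a|\le1/(2c_0)$, no resonance is
crossed. Indeed, $|l\delta^{-2}-(m\cdot a)\tau|$ is at least $\tau/(2c_0)$ for
$l\ne0$, and at least $c_1\tau$ for $l=0$ by Eq.~\eqref{NR}. The contributions
of $\Omega_n$ and $\mathcal A_r$ are $O(c_0\tau+\tau^{1/4})$. Thus
$q\le C/\tau$, and the bracket in Eq.~\eqref{parts} is at most
$C(1+|m|)T^{-1/8}$.

If $|m\cdot a|>1/(2c_0)$, a resonance may be crossed, but only at a nonzero
rate. By Weyl's inequality, the ordered $\nu_j$ are Lipschitz and
$|\nu_j'+m\cdot a|\le C$. Each $\nu_j$ is therefore monotone, with slope at
least one in modulus. It follows that $\int q^{9/8}d\tau\le C$. H\"older's
inequality then bounds the bracket by $C(1+|m|)$. Moreover, such a resonance
is of high order, since $1\le Cc_0|m|$. In both situations,
\begin{equation}
\left|\int F\,d\tau\right|\le C(T^{-1/8}+c_0)(1+|m|)^2F_0+\int|Z_r|\,d\tau .
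\end{equation}

We now sum these bounds. At fixed $m$, the selection rule leaves at most one
free index $n$. In Eq.~\eqref{Gp} the sum over it is
$\sum_nb_nb_{n+m\cdot\mathbf k}\le C$. In Eq.~\eqref{y} we take the norm of a
shifted copy of $b$, which is at most $C(1+|m|)^{7/2}$. The sum over $m$
converges because of the factor $e^{-|m|}$. The terms $Z_r$ are summed in the
same way, with one $b_n$ replaced by $|\partial V_r/\partial\bar w_n|$. By
Minkowski's inequality and Eq.~\eqref{Vr}, they and the $V_r$ term of
Eq.~\eqref{y} contribute $O(c_0+T^{-1/2})$. Altogether,
\begin{equation}
\sup_{[T,\tau_1]}|G-G(T)|+
\Big\|\Big(\sup_{[T,\tau_1]}|y_n-y_n(T)|\Big)_n\Big\|
\le C\left(T^{-1/8}+\sqrt{c_0}\right).
\end{equation}
For large $T$ and small $c_0$, this improves $\Lambda+3$ to $\Lambda+2$ in
Eq.~\eqref{boot}. By continuity, Eq.~\eqref{boot} holds up to $t_*$, which
proves Eq.~\eqref{main}. Only the state at $\tau=T$ was used. The result
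therefore also holds for initial data of $H^3$ norm below a small multiple of
$\alpha^{1/4}$.

Finally, we check that capture from rest does occur in Eq.~\eqref{osc}. We use
the adiabatic regime of large $\mu$ \cite{Kal01}. Drop the index $k$ and put
$\psi=f^{1/3}\varphi$, $s=a^{1/2}\mu^{-2/3}\tau$, and
$\varepsilon=\mu^{-4/3}$. Then
\[
\varepsilon\,d\varphi/ds=i\left[(s-|\varphi|^2)\varphi+1\right].
\]
Let $R(s)$ be the positive root of $R^3-sR=1$, and let $p=|\varphi|^2-R^2$ and
$\Phi=-\arg\varphi$. The Hamiltonian is $\mathcal E=p^2/2+|\varphi-R|^2/R$.
For frozen $s\le1$, the only equilibrium is $R$ and all orbits are closed. If
the initial $s$ is large and negative, the orbit through $\varphi=0$ encloses
a small area. By the adiabatic theorem \cite{Arnold}, $\mathcal E$ is then as
small as we wish at $s=1$, provided $\varepsilon$ is small.

For $s\ge1$, put $\mathcal G_0=s^{-1/4}(p^2/2+\sqrt s\,\Phi^2)$ and
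\[
\mathcal G=s^{-1/4}\left[\mathcal E+\varepsilon\Phi\,\frac{dR^2}{ds}
+\frac{\varepsilon p\Phi}{8s}\right].
\]
While $\mathcal G_0$ is small, $\mathcal G_0\le C(\mathcal G+C\varepsilon)$
and $\mathcal E=s^{1/4}\mathcal G_0+O(\mathcal G_0)$. The remainder keeps its
order under $s\partial_s$, $p\partial_p$, and $\Phi\partial_\Phi$. The
cancellation \eqref{cancel} gives
$|d\mathcal G/ds|\le Cs^{-5/4}(\mathcal G_0+\varepsilon)$. By Gronwall's
inequality $\mathcal G_0$ stays small for all $s$, which is Eq.~\eqref{capt}.
All $N$ oscillators are thus captured if $\mu_k=\mu$ and
$\tau_0=-s_0\mu^{2/3}$, with first $s_0$ and then $\mu$ taken large.

\section{Mode coupling and shift of the thresholds}

We now find the first correction to the separated dynamics. The drives may
cross their resonances at different times $t_k=O(\alpha^{-1/2})$, so that
$\dot\vartheta_k=k^3-\alpha_k(t-t_k)$. Two quantities are needed on the
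$N$-phase waves: the cubic part of $H(I)$, and the amplitudes of the
fundamental harmonics.

For the first we use the quasimomentum representation of Korotyaev and Kuksin
\cite{KK}. Let $\lambda(\kappa)$ be the energy of the Bloch solution of
$-\partial_x^2-\eta$ with wave number $\kappa/2$. This function is even. It is
analytic outside vertical slits through $\pm k$, $k\in S$, of half-length
$\ell_k=O(\sqrt{I_k})$, and is real on the slits and on the real axis. It
satisfies
\begin{equation}
I_k=\frac1{2\pi i}\oint_k\lambda\,d\kappa,\qquad
\lambda=\frac{\kappa^2}4+\frac{\langle\eta^2\rangle}{\kappa^2}
+\frac{2H}{\kappa^4}+\dots\quad(\kappa\to\infty).
\label{bloch}
\end{equation}
By Schwarz reflection, near the $k$th slit $\lambda=\sum\lambda_i\zeta^i$,
where $\zeta=[(\kappa-k)^2+\ell_k^2]^{1/2}$. At $I=0$ this series is
$(k+\zeta)^2/4$, so $\lambda_i=O(I)$ for $i\ge3$. Its Laurent series in
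$\kappa-k$ has no even negative powers. The coefficients of the powers $1$,
$-1$, and $-3$ are
\[
\lambda_1+O(I^2),\qquad I_k=\tfrac12\lambda_1\ell_k^2+O(I^3),\qquad
s_k=-\tfrac18\lambda_1\ell_k^4+O(I^4)=-\frac{I_k^2}{2\lambda_1}+O(I^4).
\]
By Liouville's theorem, $\lambda-\kappa^2/4$ is the sum of the singular parts
at all the slits. Expanding this sum at $\kappa=k$ and at infinity gives
\[
\lambda_1=\frac k2+\frac{I_k}{4k^2}-\sum_{j\ne k}\frac{4kjI_j}{(k^2-j^2)^2}+O(I^2),
\qquad H=\sum_k(k^3I_k+3ks_k).
\]
The cubic part of the Hamiltonian is therefore
\begin{equation}
H_3=\sum_k\left[\frac{3I_k^3}{2k^3}
-24I_k^2\sum_{j\ne k}\frac{jI_j}{(k^2-j^2)^2}\right].
\label{H3}
\end{equation}

For the second quantity, write
$\eta=\sum_m\hat\eta_m\exp[i\sum_km_k(kx+\arg z_k)]$. The $\hat\eta_m$ are
real by (iv). Let $e_k$ be the unit vectors. As in Ref.~\cite{FS25}, the
undriven equation gives at second order
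\[
\hat\eta_{2e_k}=\hat\eta_{e_k}^2/k^2,\qquad
\hat\eta_{e_k\pm e_j}=\pm2\hat\eta_{e_k}\hat\eta_{e_j}/(kj).
\]
Since the map (i) is canonical, $2\pi I_k$ is the integral of
$\sum_{n>0}\mathrm{Im}(\bar\eta_nd\eta_n)/n$ over the $k$th cycle of the
torus. Averaging over the other angles, we find
\[
I_k=\sum_{m\cdot\mathbf k>0}\frac{m_k\hat\eta_m^2}{m\cdot\mathbf k}
=\frac{\hat\eta_{e_k}^2}k\left[1+\frac{\hat\eta_{e_k}^2}{k^4}
+\sum_{j\ne k}\frac{8\hat\eta_{e_j}^2}{j^2(k^2-j^2)}+O(I^2)\right].
\]
Hence $\hat\eta_{e_k}=\sqrt{kI_k}\,[1+\Gamma_k+O(I^2)]$, where
\begin{equation}
\Gamma_k=-\frac{I_k}{2k^3}-\sum_{j\ne k}\frac{4I_j}{j(k^2-j^2)} .
\label{Gam}
\end{equation}

Return to the equations for $u_ne^{-in^3t}$ and keep the terms of orders
$\delta$ and $\delta^2$. At fixed $\tau$ they are $2\pi$-periodic in $t$. One
integration by parts replaces them by their means, with an error
$O(\delta^3)$. In $V$ only the monomials \eqref{paired} survive, so the
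undriven modes stay zero in the averaged system. This system is
$\dot I_k=\partial\bar H/\partial\Phi_k$,
$\dot\Phi_k=-\partial\bar H/\partial I_k$, with
\begin{equation}
\bar H=\sum_{k\in S}\left[\alpha_k(t-t_k)I_k-3I_k^2
+\epsilon_k(1+\Gamma_k)\sqrt{I_k/k}\,\cos\Phi_k\right]+H_3 .
\label{Hbar}
\end{equation}
By Gronwall's inequality, it reproduces $u$ to $O(\delta^3)$ on bounded
intervals of $\tau$. Without $\Gamma_k$ and $H_3$, it is the separated system
of Ref.~\cite{FS25}. The separation thus fails at relative order
$\alpha^{1/2}$, and at this order the modes interact only in pairs.

This coupling shifts the thresholds. Our last step is a leading-order
asymptotic calculation without an error bound. Like Eq.~\eqref{th0}, it relies
on the numerically observed sharp threshold of Eq.~\eqref{osc}. Suppose that
the other modes $j$ are locked well before mode $k$ reaches resonance, so that
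\[
\alpha^{1/2}\ll I_j\approx\alpha_j(t_k-t_j)/6\ll1 .
\]
We keep relative corrections of order $I_j$. The variation of the coefficients
during capture, the self-interaction corrections, and the terms $\Gamma_j$ are
smaller. The oscillations of $I_j$ modulate the phase of mode $k$ by
$O(I_j\Phi_j)$, which is also smaller. In Eq.~\eqref{Hbar}, mode $k$ is then a
single oscillator whose drive, nonlinearity, and chirp rate are multiplied,
respectively, by
\[
1-\sum_j\frac{4I_j}{j(k^2-j^2)},\qquad
1+\sum_j\frac{8jI_j}{(k^2-j^2)^2},\qquad
1-\sum_j\frac{8k\alpha_jI_j}{\alpha_k(k^2-j^2)^2}.
\]
The last factor comes from the drift of the frequency shift
$-24kI_j^2/(k^2-j^2)^2$ as $I_j$ grows. The threshold varies as the powers
$-1$, $-1/2$, and $3/4$ of these factors, so
\begin{equation}
\epsilon_k^{th}\approx\epsilon_k^{(0)}\left[1+\sum_{j\ne k}
\frac{4k^2-8j^2-6kj\,\alpha_j/\alpha_k}{j\,(k^2-j^2)^2}\,I_j\right].
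\label{shift}
\end{equation}
For equal chirp rates, mode $1$ lowers the threshold of mode $2$ by the
fraction $4I_1/9$. In the opposite order, mode $2$ lowers the threshold of
mode $1$ by $20I_2/9$.

\section{Conclusions}

We have studied the autoresonant excitation of KdV waves with any number of
phases. For slow chirps, we have proved that each mode of the full equation is
captured or passes through resonance as its own oscillator does [see
Eq.~\eqref{main}]. The locking lasts until $t=\alpha^{-3/4}$ for all chirp
rates, and until $t=\alpha^{\sigma-1}$ for almost all. For the drives of case
(c), it lasts until the wave has a finite amplitude independent of the driving
strength. These drives avoid resonances among the locked modes, while the
resonances with the other modes are of high order and are crossed at a nonzero
rate.

We have also obtained the leading coupling between the modes [see
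Eqs.~\eqref{H3}--\eqref{Hbar}]. It predicts that the thresholds depend on the
order of excitation [see Eq.~\eqref{shift}], which can be tested in
simulations.

Some questions remain open. The proof gives no numerical value for $c_0$ and
does not reach arbitrarily large amplitudes. The value $0.41$ and the
uniqueness of the single-oscillator threshold are still numerical results. For
$N\ge3$ and general chirp rates, the locked modes do cross resonances among
themselves, and we do not know whether the locking survives them up to a fixed
amplitude as $\alpha\to0$.

\end{document}
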